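\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\va}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Fs}{(-\Delta)^s}
\newcommand{\Ds}{\dot H^s}

\begin{document}

\title[The threshold for fractional Schr\"odinger equations]
{A short proof of the existence threshold for fractional Schr\"odinger equations with decaying potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
\[
\va^{2s}\Fs u+Vu=u^{p-1},\quad u>0,\quad\text{in }\rn,
\]
where $s\in(0,1)$, $N>2s$, $2<p<\frac{2N}{N-2s}$ and $V\ge0$ is continuous. Deng, Peng and Yang found an exponent $p_*$, determined by the decay of $V$, such that concentrating solutions exist for $p>p_*$ and no positive solution exists for $p<p_*$. We give a short proof of both statements. The solutions are obtained by minimizing a coercive functional below an obstacle which turns out not to be touched. The pointwise estimates come from the fractional heat kernel, and nonexistence comes from one test function and at most one comparison. The argument also decides the case $p=p_*$ when $V$ is comparable to $(1+|x|)^{-\om}$ with $0<\om\le2s$.

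{\bf Key words:} Fractional Schr\"odinger equations; decaying potentials; obstacle problem; heat kernel; concentration

{\bf AMS Subject Classifications:} 35R11, 35A15, 35B25.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the semiclassical problem
\begin{equation}\label{eq}
\va^{2s}\Fs u+Vu=u^{p-1},\quad u>0,\quad\text{in }\rn.
\end{equation}
Here $\va>0$, $s\in(0,1)$, $N>2s$, $2<p<2_s^*:=\frac{2N}{N-2s}$ and $V\in C(\rn,[0,\infty))$. We normalize the fractional Laplacian and its bilinear form by
\[
\Fs u(x)=2\,\mathrm{P.V.}\!\int_{\rn}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,\qquad
[u,v]=\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy,
\]
and write $[u]^2=[u,u]$. Solutions of \eqref{eq} describe standing waves in Laskin's fractional quantum mechanics \cite{La}. As $\va\to0$, one looks for solutions that concentrate near critical points of $V$.

For $\inf V>0$, Alves and Miyagaki \cite{AM} obtained concentration at a local minimum by the penalization method of del Pino and Felmer \cite{dPF}. If $V$ decays, $\int|u|^p$ may be infinite on the energy space, and the penalization has to be adapted to the decay. For $s=1$ and fast decaying $V$ this was done by Moroz and Van Schaftingen \cite{MV1}. For $s<1$ and $p>2+\frac{2s}{N-2s}$, An, Peng and Xie \cite{APX} treated potentials with $\liminf_{|x|\to\infty}|x|^{2s}V>0$, and An, Duan and Peng \cite{ADP} removed this restriction. Deng, Peng and Yang \cite{DPY} then determined how the range of $p$ depends on the decay of $V$.

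The existence proof in \cite{DPY} takes from \cite{APX} a mountain pass solution of a penalized equation, together with its concentration properties. It adds a Moser iteration and a long computation of $\Fs(1+|x|^2)^{-\mu/2}$. Nonexistence is proved there by iterating lower bounds. Our aim is to prove both results directly, without any of these ingredients.

We keep the labels of \cite{DPY} for the hypotheses. The local one is

\smallskip
$(\mathcal V)$ for some bounded open set $\La\subset\rn$, $\ 0<V_0:=\inf_\La V<\min_{\partial\La}V$.
\smallskip

\noindent The conditions at infinity, in which $\om\in[0,2s]$, are
\begin{align*}
&(\mathcal V_{\rm fd})\ \ \lim_{|x|\to\infty}|x|^{2s}V(x)=0,
&&(\mathcal V_{\log})\ \ \inf_{\rn}V(x)\log(e+|x|^2)>0,\\
&(\mathcal V_{\rm lsd})\ \ \inf_{\rn}(1+|x|^\om)V(x)>0,
&&(\mathcal V_{\rm usd})\ \ \sup_{\rn}(1+|x|^\om)V(x)<\infty.
\end{align*}
Put
\[
q_*=2+\frac{2s}{N-2s},\qquad q_\om=2+\frac{\om}{N+2s-\om},\qquad \Ds=\{u\in L^{2_s^*}(\rn):[u]<\infty\}.
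\]
A weak solution of \eqref{eq} is a function $u\in\Ds$ with $\int Vu^2<\infty$ such that
$\va^{2s}[u,\ph]+\int Vu\ph=\int u^{p-1}\ph$ for all $\ph\in\Ds$ with $\int V\ph^2<\infty$.

The following two theorems are Theorems 1.1 and 1.3 of \cite{DPY}.

\begin{theorem}\label{t1}
Assume $(\mathcal V)$, $p\in(2,2_s^*)$ and one of the following conditions, which also define $\ga_*$:

$(\mathcal Q_1)$ $p>q_*$; in this case $\ga_*=N-2s$;

$(\mathcal Q_2)$ $p>q_\om$ and $(\mathcal V_{\rm lsd})$ holds; in this case $\ga_*=N+2s-\om$;

$(\mathcal Q_3)$ $(\mathcal V_{\log})$ holds; in this case $\ga_*=N+2s$.

\noindent Let $0<\ga<\ga_*$. For all small $\va>0$, \eqref{eq} has a positive weak solution $u_\va$, which lies in $L^\infty(\rn)\cap C^\sigma_{\rm loc}(\rn)$ for every $\sigma\in(0,\min\{2s,1\})$. It attains its global maximum at a point $x_\va\in\La$, $V(x_\va)\to V_0$ as $\va\to0$, and
\begin{equation}\label{decay}
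u_\va(x)\le\frac{C_\ga\,\va^\ga}{\va^\ga+|x-x_\va|^\ga},\qquad x\in\rn,
\end{equation}
with $C_\ga$ independent of $\va$.
\end{theorem}

\begin{theorem}\label{t2}
Let $\va>0$ be arbitrary. Problem \eqref{eq} has no positive weak solution in either of the following cases:

$(\mathcal Q_1')$ $2<p<q_*$ and $(\mathcal V_{\rm fd})$ holds;

$(\mathcal Q_2')$ $2<p<q_\om$ and $(\mathcal V_{\rm usd})$ holds with $\om\in(0,2s]$.
\end{theorem}

Together they give the threshold.

\begin{corollary}
Assume $(\mathcal V)$. Let $p_*=q_*$ under $(\mathcal V_{\rm fd})$, let $p_*=q_\om$ if $(\mathcal V_{\rm lsd})$ and $(\mathcal V_{\rm usd})$ hold with the same $\om$, and let $p_*=2$ under $(\mathcal V_{\log})$. Then \eqref{eq} has concentrating solutions for $p_*<p<2_s^*$ and small $\va$, and has no positive weak solution for $2<p<p_*$.
\end{corollary}

The exponent $p=p_*$ is left open in \cite{DPY}. For slowly decaying potentials our proofs cover it with almost no extra work.

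\begin{proposition}\label{p3}
{\rm(i)} If $(\mathcal V)$ and $(\mathcal V_{\rm lsd})$ hold with $0<\om<2s$, the conclusion of Theorem \ref{t1} holds for all $p\in[q_\om,2_s^*)$, with $\ga=N+2s-\om$.

{\rm(ii)} If $(\mathcal V_{\rm usd})$ holds with $\om=2s$ and $p=q_{2s}$, then \eqref{eq} has no positive weak solution.
\end{proposition}

We do not treat $p=q_*$ under $(\mathcal V_{\rm fd})$, nor the supplementary decay estimates in \cite[Theorem 1.5, Corollary 1.6]{DPY}.

Let us describe the method and its sources. We leave the nonlinearity unchanged and minimize $\|v\|^2-2S\|v_+\|_p$, a functional of the kind Auchmuty \cite{Au} used for eigenvalues, over the functions below an obstacle. The obstacle makes the minimizer bounded, and small outside the well, from the start. As in Lions' method \cite{Li}, a nonzero weak limit must carry all the $L^p$ mass, so there is only one peak. To remove the obstacle it is enough to bound the solution of one linear equation; this observation is an instance of Moameni's principle \cite{Mo}. Prescribing the decay and recovering it afterwards by a barrier goes back to \cite{AMR,MV1}, and is also the plan of \cite{DPY}.

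Our barriers are time integrals of the heat kernel, so their fractional Laplacian is found by one integration by parts. Such integrals were used by Bogdan, Dyda and Kim \cite{BDK} for Hardy inequalities. For nonexistence we use the ground state representation of Frank, Lieb and Seiringer \cite{FLS}, in the spirit of the positivity principles of \cite{MV2}. Its nonlocal remainder produces the exponent $q_\om$ at once.

Section \ref{s2} lists the three standard facts that we quote and proves three linear lemmas. Section \ref{s3} proves Theorem \ref{t1} and Proposition \ref{p3}(i). Section \ref{s4} proves Theorem \ref{t2} and Proposition \ref{p3}(ii).

\section{Preliminaries}\label{s2}

We write $\|\cdot\|_q$ for the norm of $L^q(\rn)$, $p'=p/(p-1)$, and $h_\pm=\max\{\pm h,0\}$. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. The substitution $u(x)=v(x/\va)$ turns \eqref{eq} into
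\begin{equation}\label{res}
L_\va v:=\Fs v+V_\va v=v^{p-1},\qquad V_\va(x)=V(\va x).
\end{equation}
We work in the Hilbert space $H_\va=\{v\in\Ds:\int V_\va v^2<\infty\}$, with inner product
$\langle v,\ph\rangle_\va=[v,\ph]+\int V_\va v\ph$ and norm $\|\cdot\|_\va$. Inequalities such as $L_\va v\le f$ or $L_\va v\le L_\va w$ are understood by testing with all $0\le\ph\in H_\va$. For $0\le w\in\Ds$ we allow the value $\langle w,\ph\rangle_\va=+\infty$.

We use the following known facts.

\smallskip
(F1) (\cite{BGV,DPV}) The space $\Ds$ is a Hilbert space for $[\cdot,\cdot]$. It embeds continuously in $L^{2_s^*}$ and compactly in $L^2_{\rm loc}$, and $H^s=\Ds\cap L^2$ embeds in $L^p$. By cutting off and mollifying, $C_c^\infty$ is dense in $\Ds$ and in $H^s$, and nonnegative functions have nonnegative approximations. The operator $\Fs$ has Fourier symbol $\kappa|\xi|^{2s}$, with $\kappa=\kappa(N,s)>0$.

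\smallskip
(F2) (\cite{BG}) The heat kernel $P_t$, whose Fourier transform is $e^{-t\kappa|\xi|^{2s}}$, is an even continuous probability density, and
\begin{equation}\label{heat}
P_t(x)\asymp\min\{t^{-\frac N{2s}},\ t|x|^{-N-2s}\},\qquad t>0,\ x\in\rn.
\end{equation}
By scaling, $\|P_t\|_{p'}=Ct^{-\frac N{2sp}}$ and $[P_t]=Ct^{-\frac{N+2s}{4s}}$.

\smallskip
(F3) (\cite[Theorem 1.1(a)]{RS}) If $v\in L^\infty(\rn)$ solves $\Fs v=g$ weakly and $g\in L^\infty_{\rm loc}$, then $v\in C^\sigma_{\rm loc}$ for all $\sigma\in(0,\min\{2s,1\})$.

\smallskip
By (F1), every $g\in L^{\frac{2N}{N+2s}}$ defines a bounded functional on $\Ds$. So for such $g$, an identity $[w,\ph]=\int g\ph$ extends from $\ph\in C_c^\infty$ to $\ph\in\Ds$.

\begin{lemma}[Maximum principles]\label{mp}
{\rm(i)} If $v\in H_\va$, $0\le w\in\Ds$ and $L_\va v\le L_\va w$, then $v\le w$.

{\rm(ii)} If $0\le v\in H_\va$, $v\not\equiv0$ and $L_\va v\ge0$, then $v$ has a positive essential infimum on every compact set.
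\end{lemma}

\begin{proof}
Writing $h=h_+-h_-$, we have for every $h\in\Ds$
\begin{equation}\label{pm}
[h,h_+]=[h_+]^2+2\iint\frac{h_+(x)h_-(y)}{|x-y|^{N+2s}}\,dx\,dy.
\end{equation}

(i) Let $h=v-w$. Since $h_+\le|v|$ and $wh_+\le v^2$, we have $h_+\in H_\va$ and $\langle w,h_+\rangle_\va<\infty$. By \eqref{pm}, $\|h_+\|_\va^2\le\langle v,h_+\rangle_\va-\langle w,h_+\rangle_\va\le0$.

(ii) Given $x_0$, take a ball $B$ centred at $x_0$ such that $v\not\equiv0$ outside $B$. Take $0\le\zeta\in C_c^\infty(B)$ equal to $1$ near $x_0$, and let $h=\eta\zeta-v$ with $\eta>0$. Outside $B$ we have $h_+=0$ and $h_-=v$. Since $L_\va\zeta$ is bounded, \eqref{pm} gives
\[
c\int h_+\le\langle h,h_+\rangle_\va\le\eta\langle\zeta,h_+\rangle_\va\le C\eta\int h_+,
\]
with $c,C$ independent of $\eta$. For small $\eta$ this forces $h_+=0$, so $v\ge\eta$ near $x_0$.
\end{proof}

\begin{lemma}[Mean value inequality]\label{mv}
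Let $0\le v\in H_\va$, $0\le f\in L^1\cap L^\infty$ and $L_\va v\le f$. Then for every $t>0$,
\[
v\le P_t*v+t\|f\|_\infty\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
As $V_\va v\ge0$, we have $[v,\Phi]\le\int f\Phi$ for $0\le\Phi\in C_c^\infty$, and by density for $0\le\Phi\in\Ds$. Given $0\le\ph\in C_c^\infty$, let $\Phi=\int_0^tP_r*\ph\,dr\ge0$. Then $\int\Phi=t\int\ph$, and the Fourier transform shows that $\Phi\in H^s$ and $\Fs\Phi=\ph-P_t*\ph$. Hence
\[
\int(v-P_t*v)\ph=[v,\Phi]\le t\|f\|_\infty\int\ph.\qedhere
\]
\end{proof}

Our barriers are the functions
\[
w_\mu=\int_1^\infty t^{-a_\mu}P_t\,dt,\qquad a_\mu=\frac{\mu-(N-2s)}{2s},\qquad\mu>0.
\]

\begin{lemma}\label{bar}
{\rm(i)} If $\mu\ne N+2s$, then $w_\mu\asymp(1+|x|)^{-\min\{\mu,N+2s\}}$.

{\rm(ii)} If $\mu>\frac{N-2s}2$ and $\mu\ne N$, then $w_\mu\in\Ds$ and, for all test functions in $\Ds$,
\begin{equation}\label{id}
\Fs w_\mu=P_1-a_\mu w_{\mu+2s}.
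\end{equation}
\end{lemma}

\begin{proof}
(i) We use \eqref{heat} and $a_\mu+\frac N{2s}=1+\frac\mu{2s}$. For $|x|\le1$ we get $w_\mu\asymp1$. For $|x|>1$, splitting the integral at $t=|x|^{2s}$ gives
\[
w_\mu(x)\asymp|x|^{-N-2s}\int_1^{|x|^{2s}}t^{1-a_\mu}dt+\int_{|x|^{2s}}^\infty t^{-1-\frac\mu{2s}}dt
=2s\,\frac{|x|^{-\mu}-|x|^{-N-2s}}{N+2s-\mu}+\frac{2s}\mu|x|^{-\mu},
\]
which proves (i).

(ii) The condition $\mu>\frac{N-2s}2$ means $a_\mu+\frac{N+2s}{4s}>1$. So $\int_1^\infty t^{-a_\mu}[P_t]\,dt<\infty$, and the integral defining $w_\mu$ converges in $\Ds$. For $\ph\in C_c^\infty$ we have $[P_t,\ph]=-\frac d{dt}\int P_t\ph$. Integrating by parts in $t$ and using $a_\mu+1=a_{\mu+2s}$, we obtain
\[
[w_\mu,\ph]=\int P_1\ph-a_\mu\int w_{\mu+2s}\,\ph;
\]
the boundary term at infinity vanishes because $t^{-a_\mu}\|P_t\|_\infty\to0$. By (i), the right side of \eqref{id} is in $L^{\frac{2N}{N+2s}}$, so the identity extends to $\ph\in\Ds$.
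\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

In this section $\va$ is small and constants do not depend on it. The value $V_0$ is attained in $\La$, so after a translation we may assume $0\in\La$ and $V(0)=V_0$.

We first fix the exponents. Estimate \eqref{decay} for one $\ga$ implies it for all smaller ones. Under $(\mathcal Q_3)$, or under $(\mathcal Q_2)$ with $\om=0$, condition $(\mathcal Q_2)$ holds for every small $\om>0$, and $N+2s-\om$ is then as close to $N+2s$ as we wish. So only the following cases need be considered.
\begin{itemize}
\item $(\mathcal Q_1)$. We set $\om=2s$ and take $\ga<N-2s$ close to $N-2s$.
\item $(\mathcal Q_2)$ with $\om=2s$. We take $\ga<N$ close to $N$.
\item $(\mathcal Q_2)$ with $0<\om<2s$. We take $\ga=N+2s-\om$, and we also allow $p=q_\om$, which covers Proposition \ref{p3}(i).
\end{itemize}
In each case the hypothesis on $p$ gives $\ga>\frac{N-2s}2$, $\ga\ne N$ and
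\begin{equation}\label{exp}
\ga(p-1)>N,\qquad\ga(p-2)\ge\om,\quad\text{with strict inequality under }(\mathcal Q_1).
\end{equation}

For $b>0$ let
\[
S_b=\inf\big\{[v]^2+b\|v\|_2^2:\ v\in H^s,\ \|v\|_p=1\big\},\qquad S=S_{V_0}.
\]
By (F1) and dilation, $S_b=b^\theta S_1>0$, where $\theta=1-\frac{N(p-2)}{2sp}>0$. We will not need to know that $S_b$ is attained.

Let $\La_\va=\La/\va$ and $\ell_\va=|\log\va|$. The obstacle is
\[
\psi_\va(x)=\begin{cases}\ell_\va,&x\in\La_\va,\\ \ell_\va|x|^{-\ga},&x\notin\La_\va.\end{cases}
\]
By \eqref{exp}, $\psi_\va\in L^{p-1}\cap L^\infty$. Since $|x|\ge c/\va$ outside $\La_\va$ and $|\La_\va|=C\va^{-N}$,
\begin{equation}\label{tail}
\eta_\va:=\sup_{\rn\setminus\La_\va}\psi_\va\le C\ell_\va\va^\ga\to0,\qquad
\|\min\{\psi_\va,\eta_\va\}\|_p\le C\ell_\va\va^{\ga-\frac Np}\to0.
\end{equation}
We minimize
\[
I_\va(v)=\|v\|_\va^2-2S\|v_+\|_p\quad\text{on}\quad K_\va=\{v\in H_\va:\ v\le\psi_\va\text{ a.e.}\}.
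\]

\begin{proposition}\label{min}
$I_\va$ has a minimizer $v_\va\ge0$ on $K_\va$, and
\begin{equation}\label{en}
\|v_\va\|_p\to1,\qquad\|v_\va\|_\va\le C.
\end{equation}
Let $\la_\va=S\|v_\va\|_p^{1-p}$ and $f_\va=\la_\va v_\va^{p-1}\in L^1\cap L^\infty$, and let $z_\va\in H_\va$ solve $L_\va z_\va=f_\va$. Then

{\rm(i)} $L_\va v_\va\le f_\va$;

{\rm(ii)} if $z_\va\le\psi_\va$, then $v_\va=z_\va$.
\end{proposition}

\begin{proof}
On $K_\va$ we have $\|v_+\|_p\le\|\psi_\va\|_p$. So a minimizing sequence is bounded in $H_\va$, and a subsequence converges weakly and a.e. By dominated convergence its positive parts converge in $L^p$, so the limit is a minimizer. Since $\|v_+\|_\va\le\|v\|_\va$, we may take $v_\va\ge0$.

If $\ph\in C_c^\infty$ and $\|\ph\|_p=1$, then $|\ph|\in K_\va$ for small $\va$, and $I_\va(|\ph|)\le[\ph]^2+V_0\|\ph\|_2^2-2S+o(1)$. Taking the infimum over $\ph$ gives $I_\va(v_\va)\le-S+o(1)$.

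For a lower bound, let $\bar v=(v_\va-\eta_\va)_+$ and $\rho=\|\bar v\|_p$. As $\bar v$ vanishes outside $\La_\va$,
\[
\|v_\va\|_\va^2\ge[\bar v]^2+V_0\|\bar v\|_2^2\ge S\rho^2,
\]
while $\|v_\va\|_p=\rho+o(1)$ by \eqref{tail}. Thus $I_\va(v_\va)\ge S(\rho-1)^2-S-o(1)$. Comparing the two bounds gives $\rho\to1$, and \eqref{en} follows.

The function $z_\va$ exists by the Riesz representation theorem. Since $\|f_\va\|_{p'}=S$, H\"older's inequality gives $\langle z_\va,h\rangle_\va=\int f_\va h\le S\|h_+\|_p$ for $h\in K_\va$, with equality for $h=v_\va$. Therefore
\[
\|h-z_\va\|_\va^2-\|z_\va\|_\va^2\ge I_\va(h)\ge I_\va(v_\va)=\|v_\va-z_\va\|_\va^2-\|z_\va\|_\va^2,\qquad h\in K_\va.
\]
Taking $h=v_\va-t\ph$ with $0\le\ph\in H_\va$ and letting $t\downarrow0$ gives (i). Taking $h=z_\va$ gives (ii).
\end{proof}

Note that $\la_\va\to S$. We next show that $v_\va$ has a single peak, located at the bottom of the well.

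\begin{proposition}\label{peak}
We have $c\le\|v_\va\|_\infty\le C$, and there are points $y_\va\in\La_\va$ such that
\begin{equation}\label{conc}
V(\va y_\va)\to V_0,\qquad\lim_{R\to\infty}\limsup_{\va\to0}\|v_\va\|_{L^\infty(\rn\setminus B_R(y_\va))}=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $m=\|v_\va\|_\infty$, which is finite because $v_\va\le\psi_\va$. By \eqref{tail} and \eqref{en},
\[
1-o(1)=\int_{\La_\va}v_\va^p\le m^{p-2}V_0^{-1}\|v_\va\|_\va^2,
\]
so $m\ge3c_0$ for some constant $c_0>0$. Lemma \ref{mv} and H\"older's inequality give $m\le Ct^{-\frac N{2sp}}+t\la_\va m^{p-1}$. The choice $t=(2\la_\va m^{p-2})^{-1}$ yields $m\le Cm^{1-\theta}$, that is, $m\le C$. Lemma \ref{mv} now reads
\begin{equation}\label{mv2}
v_\va\le P_t*v_\va+Ct\quad\text{a.e., for every }t>0.
\end{equation}
Fix $t_0>0$ with $Ct_0\le c_0$. The set $\{v_\va>2c_0\}$ has positive measure, and by \eqref{tail} it lies in $\La_\va$ up to a null set. Hence there is $y_\va\in\La_\va$ with $(P_{t_0}*v_\va)(y_\va)\ge c_0$.

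It suffices to prove \eqref{conc} along a subsequence of any given sequence $\va_n\to0$. Let $U_n=v_{\va_n}(\cdot+y_{\va_n})$. We may assume that $\va_ny_{\va_n}\to x_*\in\overline\La$ and that $U_n\to U$ a.e. and weakly in $\Ds$ and in $L^p$. Then $\|U\|_p\le1$, and $U\ne0$ because $(P_{t_0}*U)(0)\ge c_0$.

The translated potentials converge locally uniformly to $b=V(x_*)\ge V_0$. So $U\in H^s$ by \eqref{en} and Fatou's lemma. Since the $U_n$ are uniformly bounded, Proposition \ref{min}(i) passes to the limit:
\[
[U,\ph]+b\int U\ph\le S\int U^{p-1}\ph,\qquad0\le\ph\in C_c^\infty.
\]
By density we may take $\ph=U$, and obtain
\[
S_b\|U\|_p^2\le S\|U\|_p^p\le S\|U\|_p^2\le S_b\|U\|_p^2.
\]
Equality holds throughout, so $b=V_0$ and $\|U\|_p=1$. This proves the first part of \eqref{conc}. Together with \eqref{en}, it also shows that $U_n\to U$ strongly in $L^p$. By \eqref{mv2},
\[
U_n\le P_t*U+\|P_t\|_{p'}\|U_n-U\|_p+Ct\quad\text{a.e.}
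\]
The function $P_t*U$ tends to zero at infinity. Take the essential supremum over $|x|\ge R$ and let $n\to\infty$, $R\to\infty$ and $t\to0$, in this order. This gives the second part of \eqref{conc}.
\end{proof}

By \eqref{conc} and $(\mathcal V)$, the points $\va y_\va$ stay at a positive distance from $\partial\La$. Consequently
\begin{equation}\label{far}
1+|x-y_\va|\asymp|x|\ge c/\va\qquad\text{for }x\notin\La_\va.
\end{equation}
The next proposition is the only place where the behaviour of $V$ at infinity is used.

\begin{proposition}\label{sup}
There are functions $W_\va\in\Ds$ and $Q_\va\ge\frac12V_\va$ such that
\[
W_\va\asymp(1+|x-y_\va|)^{-\ga},\qquad L_\va W_\va\ge Q_\va W_\va,\qquad
\sup_{\rn\setminus\La_\va}\frac{\psi_\va^{p-2}}{Q_\va}\to0.
\]
\end{proposition}

\begin{proof}
Under $(\mathcal Q_1)$ we have $a_\ga<0$, so Lemma \ref{bar} gives $\Fs w_\ga\ge c(1+|x|)^{-2s}w_\ga$. Take $W_\va=w_\ga(\cdot-y_\va)$ and $Q_\va=V_\va+c(1+|x-y_\va|)^{-2s}$. Outside $\La_\va$, \eqref{far} and \eqref{exp} give
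\[
\psi_\va^{p-2}/Q_\va\le C\ell_\va^{p-2}|x|^{2s-\ga(p-2)}\le C\ell_\va^{p-2}\va^{\ga(p-2)-2s}\to0.
\]

Under $(\mathcal Q_2)$ we have $\min\{\ga+2s,N+2s\}\ge\ga+\om$, so Lemma \ref{bar} gives $\Fs w_\ga\ge-C(1+|x|)^{-\om}w_\ga$. Take $W_\va=w_\ga(\delta(\cdot-y_\va))$ with $\delta>0$. Since $\va y_\va$ is bounded, for $\va\le\delta$ we have
\[
\Fs W_\va\ge-\frac{C\delta^{2s}}{(1+\delta|x-y_\va|)^\om}W_\va,\qquad
V_\va\ge\frac c{(1+\delta|x-y_\va|)^\om},
\]
with $c,C$ independent of $\delta$. Fix $\delta$ so that $C\delta^{2s}\le c/2$, and take $Q_\va=\frac12V_\va$. Outside $\La_\va$ we have $V_\va\ge c|\va x|^{-\om}$, so
\[
\psi_\va^{p-2}/Q_\va\le C\ell_\va^{p-2}\va^\om|x|^{\om-\ga(p-2)}\le C\ell_\va^{p-2}\va^{\ga(p-2)}\to0.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1} and Proposition \ref{p3}(i)]
In $\La_\va$ we have $Q_\va\ge V_0/2$. By \eqref{conc} we can therefore fix $R$ so that, for small $\va$, $\la_\va v_\va^{p-2}\le\frac12Q_\va$ in $\La_\va\setminus B_R(y_\va)$. The same inequality holds outside $\La_\va$, by Proposition \ref{sup} and $v_\va\le\psi_\va$. In $\La_\va\cap B_R(y_\va)$ we have $f_\va\le C\le AQ_\va W_\va$, with $A$ independent of $\va$.

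The number $M=\|v_\va/W_\va\|_\infty$ is finite, because $v_\va\le\psi_\va$. The preceding bounds give, in all of $\rn$,
\[
f_\va\le AQ_\va W_\va+\tfrac12Q_\va v_\va\le\big(A+\tfrac M2\big)Q_\va W_\va\le\big(A+\tfrac M2\big)L_\va W_\va.
\]
Since $L_\va v_\va\le f_\va=L_\va z_\va$, Lemma \ref{mp}(i) shows that both $v_\va$ and $z_\va$ are at most $(A+\frac M2)W_\va$. The bound on $v_\va$ says that $M\le A+\frac M2$, so $M\le2A$. Using \eqref{far} and $\ell_\va\to\infty$, we conclude that for small $\va$
\begin{equation}\label{fin}
z_\va\le2AW_\va\le\psi_\va.
\end{equation}
By Proposition \ref{min}(ii), $v_\va=z_\va$, that is, $L_\va v_\va=\la_\va v_\va^{p-1}$. Hence
\[
u_\va(x)=\la_\va^{\frac1{p-2}}v_\va(x/\va)
\]
is a bounded weak solution of \eqref{eq}. It has the stated H\"older regularity by (F3), and it is positive by Lemma \ref{mp}(ii).

By \eqref{fin}, $v_\va\le C(1+|x-y_\va|)^{-\ga}$. As $v_\va$ is continuous and $\|v_\va\|_\infty\ge c$, it attains its maximum at a point $\bar y_\va$ with $|\bar y_\va-y_\va|\le C$. Let $x_\va=\va\bar y_\va$. Then $|x_\va-\va y_\va|\le C\va$, so $x_\va\in\La$ and $V(x_\va)\to V_0$. Finally $v_\va\le C(1+|x-\bar y_\va|)^{-\ga}$, which gives \eqref{decay}.
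\end{proof}

\section{Nonexistence results}\label{s4}

Now $\va$ is fixed, and constants may depend on it and on the solution. Suppose that $v\in H_\va$ is a positive weak solution of \eqref{res}. In all the cases to be considered, $V_\va\le C(1+|x|)^{-\om}$ with $\om\in(0,2s]$; under $(\mathcal V_{\rm fd})$ we take $\om=2s$. Fix $\ph\in C_c^\infty(B_2\setminus\overline{B_1})$, $\ph\not\equiv0$, and put
\[
\ph_R=\ph(\cdot/R),\qquad m(R)=\int_{B_R}v.
\]

\begin{lemma}\label{mass}
For $R\ge1$,
\begin{equation}\label{key}
\int\Big(v^{p-2}+\frac{m(R)}{R^{N+2s}\,v}\Big)\ph_R^2\le CR^{N-\om}.
\end{equation}
Consequently,
\begin{equation}\label{grow}
m(R)\le CR^{N+2s-\om-\frac\om{p-2}}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{mp}(ii), $v\ge k$ on the support of $\ph_R$ for some $k>0$. So $\ph_R^2/v=\ph_R^2/\max\{v,k\}$ belongs to $H_\va$. We test \eqref{res} with it and use the identity
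\[
(\alpha-\beta)^2-(a-b)\Big(\frac{\alpha^2}a-\frac{\beta^2}b\Big)=ab\Big(\frac\alpha a-\frac\beta b\Big)^2,\qquad a,b>0.
\]
The result is
\[
\int v^{p-2}\ph_R^2+\iint\frac{v(x)v(y)}{|x-y|^{N+2s}}\Big(\frac{\ph_R(x)}{v(x)}-\frac{\ph_R(y)}{v(y)}\Big)^2dx\,dy=\|\ph_R\|_\va^2\le CR^{N-\om}.
\]
In the double integral keep only $x\in B_{2R}$ and $y\in B_R$. There $\ph_R(y)=0$ and $|x-y|\le3R$, and \eqref{key} follows.

For $t,D>0$ we have $t^{p-2}+D/t\ge D^{\frac{p-2}{p-1}}$, as one sees by comparing $t$ with $D^{\frac1{p-1}}$. Since $\int\ph_R^2=cR^N$, \eqref{key} gives $\big(R^{-N-2s}m(R)\big)^{\frac{p-2}{p-1}}\le CR^{-\om}$. This is \eqref{grow}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
Under $(\mathcal Q_2')$ the exponent in \eqref{grow} is negative. Thus $m(R)\to0$ as $R\to\infty$, which is impossible.

Under $(\mathcal Q_1')$ we can choose $\mu$ with $N-2s<\mu<\min\{N,\frac{2s}{p-2}\}$. Then $a_\mu>0$, and Lemma \ref{bar} shows that $w_\mu\in H_\va$ and
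\[
L_\va w_\mu=P_1-a_\mu w_{\mu+2s}+V_\va w_\mu\le C|x|^{-N-2s}-(c-o(1))|x|^{-\mu-2s}\qquad\text{as }|x|\to\infty.
\]
So $L_\va w_\mu$ is bounded, and negative outside a ball. By Lemma \ref{mp}(ii), $L_\va w_\mu\le Cv^{p-1}=L_\va(Cv)$, and by Lemma \ref{mp}(i), $w_\mu\le Cv$. Hence $m(R)\ge cR^{N-\mu}$ for $R\ge1$. But \eqref{grow} with $\om=2s$ says that $m(R)\le CR^{N-\frac{2s}{p-2}}$. This contradicts $\mu<\frac{2s}{p-2}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{p3}(ii)]
Here the exponent in \eqref{grow} is zero, so $v\in L^1(\rn)$. From \eqref{key} and $m(R)\ge m(1)$ we get $\int\ph_R^2/v\le CR^{2N}$. By the Cauchy--Schwarz inequality,
\[
cR^{2N}=\Big(\int\ph_R^2\Big)^2\le\int\frac{\ph_R^2}v\int v\ph_R^2\le CR^{2N}\int_{\rn\setminus B_R}v.
\]
For large $R$ this contradicts $v\in L^1(\rn)$.
\end{proof}

\end{document}
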